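\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\mathcal{H}}

\title{Recovering rough step potentials from backscattering\\ or from one incident direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the backscattering data, as well as the scattering data for a single incident direction, determine a bounded compactly supported potential on $\R^3$ up to a function in $H^1$. It follows that both inverse problems are uniquely solvable among potentials with countably many values. For characteristic functions of arbitrary measurable subsets of a ball we also prove global Lipschitz stability.
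\end{abstract}

\section{Introduction}

Let $q$ be a \textit{potential} on $\R^3$, by which we always mean a real, bounded, measurable function with compact support. For a vector $p$ of length $k>0$, the plane wave $e^{ip\cdot x}$ generates a solution $u_p$ of $(-\Delta+q-k^2)u=0$ through the equation
\begin{equation}\label{eq:LS}
u_p=e^{ip\cdot x}-G_k*(qu_p),\qquad G_k(x):=\frac{e^{ik|x|}}{4\pi|x|}.
\end{equation}
If $|p'|=k$, the far field of this solution in the direction $-p'/k$ is a constant multiple of the scattering amplitude
$$
A_q(p,p'):=\int_{\R^3}e^{ip'\cdot x}q(x)u_p(x)\,dx .
$$
It is classical that $A_q$ determines $q$. Indeed, with $\hat q(\xi):=\int e^{-i\xi\cdot x}q\,dx$, one has $A_q(p,p')=\hat q(-p-p')+O(1/k)$. However, this uses a function of five variables to find a function of three. Two natural restrictions of $A_q$ depend on three variables only. In \textit{backscattering}, each wave is observed in the direction from which it came. In \textit{fixed angle scattering}, all waves are sent in one direction. Whether either restriction determines $q$ is a long-standing open problem (see \cite{RU,RS}).

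Here we settle both problems for potentials with countably many values. The values need not be known, small, or of one sign, and the level sets are only required to be measurable. This comes from a regularity statement which holds for all potentials.\\

It is convenient to parametrize the data by $\xi=p+p'$. The two cases are
\begin{align*}
&\text{backscattering:}&&\Omega:=\R^3\setminus\{0\},&& p=p'=\xi/2;\\
&\text{fixed angle:}&&\Omega:=\{\xi_3>0\},&& p=ke_3,\quad p'=\xi-p,\quad k=\frac{|\xi|^2}{2\xi_3}.
\end{align*}
In either case the \textit{data} of $q$ is the function $a(\xi):=A_q(p,p')$ on $\Omega$. We only use its restriction to $\Omega_\lambda:=\Omega\cap\{|\xi|\geq\lambda\}$ with $\lambda$ large.

\begin{theorem}\label{thm:main}
Let $q_1,q_2$ be potentials on $\R^3$, and let $a_1,a_2$ be either their backscattering data or their fixed angle data. Then, for every sufficiently large $\lambda$,
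$$
q_1-q_2\in H^1(\R^3)\qquad\Longleftrightarrow\qquad\int_{\Omega_\lambda}|\xi|^2\,|a_1-a_2|^2\,d\xi<\infty .
$$
\end{theorem}

The gradient of a real function in $H^1$ vanishes a.e.\ on the preimage of any Lebesgue null set \cite[Theorem 6.19]{LL}. Since $q_1-q_2$ has compact support, we obtain the announced uniqueness result.

\begin{corollary}\label{cor:unique}
Let $q_1,q_2$ be potentials on $\R^3$ with countably many values or, more generally, such that $q_1-q_2$ takes its values in a null subset of $\R$. If they have the same backscattering data, or the same fixed angle data, then $q_1=q_2$ a.e.
\end{corollary}

For instance, an arbitrary bounded measurable inclusion $E$ in an arbitrary known background $q_0$ is determined by the data of $q_0+\one_E$. We stress that we do not solve the two problems for general potentials. Our argument gives no information when $q_1-q_2$ is already in $H^1$, and so says nothing about smooth potentials.\\

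When the values stay apart from each other, uniqueness can be made quantitative. Call a function \textit{$\delta$-separated} if any two distinct values of it differ by at least $\delta$, and let $B_r$ be the ball of radius $r$ about the origin.

\begin{theorem}\label{thm:stab}
For all $M,\delta>0$ there are constants $C$ and $\lambda_1$ with the following property. If $q_1,q_2$ are potentials on $\R^3$ which vanish outside $B_1$, $|q_j|\leq M$, and $q_1-q_2$ is $\delta$-separated, then for either kind of data
$$
\frac1{C\lambda}\|q_1-q_2\|_{L^2}^2\leq\int_{\Omega_\lambda}|a_1-a_2|^2\,d\xi\leq C\|q_1-q_2\|_{L^2}^2\qquad\text{for all }\lambda\geq\lambda_1 .
$$
\end{theorem}

Thus the map which sends $\one_E$ to its data in $L^2(\Omega_{\lambda_1})$ is bi-Lipschitz on the family of all measurable sets $E\subset B_1$, with absolute constants. This family is neither finite dimensional nor compact.

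For fixed angle data, part of Corollary \ref{cor:unique} holds in every dimension. The definitions in $\R^n$ are the same, with $e_n$ in place of $e_3$ and with $G_k$ the outgoing fundamental solution of $-\Delta-k^2$.

\begin{theorem}\label{thm:alldim}
Let $q_1,q_2$ be potentials on $\R^n$, $n\geq2$, whose difference takes finitely many values. If they have the same fixed angle data, then $q_1=q_2$ a.e.
\end{theorem}

Earlier uniqueness theorems are local or generic \cite{ER,St2}, or require that $q_1\geq q_2$ \cite{St1}, that the angular derivatives of $q_1-q_2$ be controlled \cite{RU}, or that one have a symmetry or a second incident direction \cite{RS}. The closest work concerns the recovery of singularities \cite{GU,OPS,Ru,RV,RR}, mostly through the Born approximation, which is essentially the inverse Fourier transform of the data. For backscattering in $\R^3$ and $q\in H^s$, $s\geq 0$, its error lies locally in $H^{s'}$ for all $s'<s+1/2$ \cite{RV,RR}. Mero\~no \cite{Me1,Me2} showed that the gain approaches one derivative for sufficiently regular potentials, and that it can be strictly smaller for rough ones. Theorem \ref{thm:main} gains a full derivative with no a priori regularity, because it compares two potentials rather than a potential and its Born approximation. For finitely valued potentials lying in some $H^s$ with $s>0$, uniqueness from backscattering can be deduced from \cite{RR}. That deduction does not cover general measurable sets or dense sets of values, and it does not give Theorem \ref{thm:stab}.\\

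Let us outline the proofs. With $w:=q_1-q_2$, a standard identity gives
$$
a_1(\xi)-a_2(\xi)=\hat w(-\xi)+Lw(\xi)+Qw(\xi),
$$
where $L$ and $Q$ are linear operators built from the two scattered waves. Although these waves are rough, we show that the two error terms are better than $w$ by $1/30$ of a derivative, all the way up to $H^1$. Theorem \ref{thm:main} follows by iteration. On the other hand, the energy of a $\delta$-separated function at frequencies above $\lambda$ cannot decay faster than $1/\lambda$ over any range of scales. This allows us to absorb the errors at a fixed frequency, which gives Theorem \ref{thm:stab}. The device of playing the failure of $H^{1/2}$ regularity of a characteristic function against a better estimate for a transform of it was used by Kolountzakis and Wolff \cite{KW} for tilings and by Figalli and Jerison \cite{FJ} for marginals.

Section \ref{sect:tail} contains the bound on Fourier tails. In Section \ref{sect:data} we derive the identity above and estimate $L$ and $Q$. The three theorems are proved in Section \ref{sect:proof}. We write $X\lesssim Y$ for $X\leq CY$ with $C$ depending only on $n$, $M$ and, where it appears, $\delta$. Two-sided bounds are denoted by $\simeq$.

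\section{The Fourier tail of a step function}\label{sect:tail}

Here the dimension $n\geq 2$ is arbitrary. For $w\in L^2(\R^n)$ set
$$
\tau(\lambda):=\Bigl(\int_{|\xi|\geq\lambda}|\hat w|^2\,d\xi\Bigr)^{1/2}.
$$
The next lemma is a variant of the lower bound for characteristic functions in \cite{KW}.

\begin{lemma}\label{lem:tail}
Let $w$ be $\delta$-separated, vanish outside $B_1$, and satisfy $|w|\leq 2M$. Then, for $1\leq\mu\leq\lambda$,
$$
\|w\|_{L^2}^2\lesssim\lambda\,\tau(\lambda)^2\qquad\text{and}\qquad\mu\,\tau(\mu)^2\lesssim\lambda\,\tau(\lambda)^2 .
$$
\end{lemma}

\begin{proof}
Since $\int_{\Sph^{n-1}}(1-\cos(\theta\cdot\zeta))\,d\theta\simeq\min\{1,|\zeta|^2\}$, Plancherel's theorem gives
$$
\omega(t):=\int_{\R^n}\min\{1,t^2|\xi|^2\}\,|\hat w|^2\,d\xi\simeq\int_{\Sph^{n-1}}\|w(\cdot+t\theta)-w\|_{L^2}^2\,d\theta .
$$
Every nonzero increment of $w$ has modulus between $\delta$ and $4M$. Hence, for $y\in\R^n$ and any integer $m\geq1$,
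$$
\|w(\cdot+my)-w\|_{L^2}^2\leq4Mm\,\|w(\cdot+y)-w\|_{L^1}\leq\frac{4Mm}{\delta}\,\|w(\cdot+y)-w\|_{L^2}^2 .
$$
As $\omega$ is nondecreasing, there is $C_0=C_0(n,M,\delta)\geq1$ such that
\begin{equation}\label{eq:subadd}
\omega(t)\leq C_0\,\frac t{t'}\,\omega(t')\qquad\text{for }0<t'\leq t .
\end{equation}
Take $t=1/\lambda$ and $t'=t/(2C_0)$. Splitting the integral defining $\omega(t')$ at $|\xi|=\lambda$, we get
$$
\omega(t)\leq2C_0^2\,\omega(t')\leq2C_0^2\Bigl(\frac{\omega(t)}{4C_0^2}+\tau(\lambda)^2\Bigr),
$$
so $\omega(1/\lambda)\leq4C_0^2\,\tau(\lambda)^2$. Now $\tau(\mu)^2\leq\omega(1/\mu)$, and $\|w\|_{L^2}^2\simeq\omega(2)$ because $B_1$ is disjoint from its translates by vectors of length $2$. Both claims follow from \eqref{eq:subadd} with $t'=1/\lambda$.
\end{proof}

\section{The data expressed in terms of the difference of the potentials}\label{sect:data}

In this section $n=3$, and $q_1,q_2$ are arbitrary potentials which vanish outside $B_1$ and are bounded by $M$. The two kinds of data are treated together. We regard $p$, $p'$ and $k$ as functions of $\xi\in\Omega$ and write $p'=k\theta$. Then $\xi=2k\theta$ for backscattering and $\xi=k(\theta+e_3)$ for fixed angle data. The Jacobian of $p'\mapsto\xi$ is $8$ in the first case and $1+\theta_3$ in the second, so
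\begin{equation}\label{eq:jac}
|\xi|\leq2k,\qquad d\xi\leq8k^2\,dk\,d\theta .
\end{equation}

\subsection{An exact identity}

Inside $B_1$, equation \eqref{eq:LS} only involves the values of $G_k$ on $B_2$. So we may replace $G_k$ by $\Gamma_k(x):=\chi(|x|)G_k(x)$, where $\chi$ is real, smooth, equal to $1$ on $[0,2]$ and zero on $[3,\infty)$. Clearly $\|\Gamma_k\|_{L^2}\lesssim1$. With $\rho=|\zeta|$, polar coordinates give
\begin{equation}\label{eq:symbol}
\hat\Gamma_k(\zeta)=\frac{h(k+\rho)-h(k-\rho)}{2i\rho},\qquad h(s):=\int_0^\infty\chi(r)e^{isr}\,dr .
\end{equation}
An integration by parts shows that $h(s)=is^{-1}(1+\psi(s))$ with $\psi$ a Schwartz function. Therefore $|h^{(j)}(s)|\lesssim(1+|s|)^{-1-j}$ for $j\leq 2$, and $H(s):=h(1/s)$ extends smoothly to $[0,1]$ with $H(0)=0$. It follows that
$$
|\hat\Gamma_k(\zeta)|\lesssim\bigl(k+|\rho^2-k^2|\bigr)^{-1}\qquad\text{for }k\geq1 .
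$$
(Use the mean value theorem if $\rho\leq k/2$, and bound the two terms in \eqref{eq:symbol} separately otherwise.)

For $|p|=k\geq1$ define $R_pf:=e^{-ip\cdot x}\,\Gamma_k*(e^{ip\cdot x}f)$. This is the Fourier multiplier with symbol $r_p(\eta):=\hat\Gamma_k(\eta+p)$, and
\begin{equation}\label{eq:R}
|r_p(\eta)|\lesssim\frac1{k+\bigl||\eta|^2+2p\cdot\eta\bigr|},\qquad\|R_p\|_{L^2\to L^2}\lesssim\frac1k,\qquad\|R_p\|_{L^2\to L^\infty}\lesssim1 .
\end{equation}
By a Neumann series, there is $\lambda_0=\lambda_0(M)\geq10$ such that for $k\geq\lambda_0/2$ the equation
\begin{equation}\label{eq:v}
v_{j,p}=-R_p(q_j+q_jv_{j,p})
\end{equation}
has a unique solution in $L^2(\R^3)$. This solution satisfies
\begin{equation}\label{eq:vbounds}
\|v_{j,p}\|_{L^2}\lesssim k^{-1},\qquad\|v_{j,p}+R_pq_j\|_{L^2}\lesssim k^{-2},\qquad\|v_{j,p}+R_pq_j\|_{L^\infty}\lesssim k^{-1}.
\end{equation}
On $B_1$, the solution of \eqref{eq:LS} for $q_j$ is $u_{j,p}=e^{ip\cdot x}(1+v_{j,p})$.

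Substituting $e^{ip'\cdot x}=u_{2,p'}+G_k*(q_2u_{2,p'})$ in the definition of $A_{q_1}$ yields
$$
A_{q_1}(p,p')=\int q_1u_{1,p}u_{2,p'}\,dx+\int q_1u_{1,p}\;G_k*(q_2u_{2,p'})\,dx .
$$
The last term is unchanged if $(q_1,p)$ and $(q_2,p')$ are exchanged. Hence, with $w:=q_1-q_2$,
$$
A_{q_1}(p,p')-A_{q_2}(p',p)=\int w\,u_{1,p}u_{2,p'}\,dx .
$$
The case of two equal potentials shows that $A_{q_2}(p',p)=A_{q_2}(p,p')$. We conclude that on $\Omega_{\lambda_0}$
\begin{equation}\label{eq:identity}
a_1(\xi)-a_2(\xi)=\hat w(-\xi)+Lw(\xi)+Qw(\xi),
\end{equation}
where $L:=L_1+L_2$ and, for any $f\in L^2(\R^3)$,
\begin{gather*}
L_1f(\xi):=\int e^{i\xi\cdot x}f\,v_{1,p}\,dx,\qquad L_2f(\xi):=\int e^{i\xi\cdot x}f\,v_{2,p'}\,dx,\\
Qf(\xi):=\int e^{i\xi\cdot x}f\,v_{1,p}\,v_{2,p'}\,dx .
\end{gather*}
No condition is placed on the support of $f$. From now on $\|\cdot\|_\lambda$ is the norm of $L^2(\Omega_\lambda)$.

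\subsection{A global estimate}

We record three consequences of \eqref{eq:R}. Let $1\leq K\leq k\leq2K$, $|p|=k$ and $\mu\geq1$. Every sphere centered at $-p$ meets $B_\mu$ in a set of area $\lesssim\mu^2$, so
\begin{equation}\label{eq:ball}
\int_{B_\mu}|r_p(\eta)|^2\,d\eta\lesssim\frac{\mu^2}{k^2}\int_0^\infty\frac{d\rho}{(1+|\rho-k|)^2}\lesssim\frac{\mu^2}{K^2}.
\end{equation}
Next, for $|\eta|\geq\mu$ a linear substitution gives
\begin{equation}\label{eq:line}
\int_{-2K}^{2K}\frac{ds}{K+\bigl||\eta|^2+2|\eta|s\bigr|}\lesssim\frac{\log(2+|\eta|)}{|\eta|}\leq\frac{\log(2+\mu)}{\mu}.
\end{equation}
Finally, for every unit vector $e$ and $|\eta|\geq1$,
\begin{equation}\label{eq:ray}
\int_K^{2K}|r_{ke}(\eta)|^2\,dk\lesssim|\eta|^{-2}.
\end{equation}
Indeed, if $|e\cdot\eta|\leq|\eta|^2/(8K)$ the integral is $\lesssim K(K+|\eta|^2)^{-2}$, and otherwise it is $\lesssim(K|e\cdot\eta|)^{-1}$.

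For $f,g\in L^2$ consider the double scattering term
\begin{equation}\label{eq:B}
\mathcal B(f,g)(\xi):=\int e^{i\xi\cdot x}f\,R_pg\,dx=\int e^{i\xi\cdot x}g\,R_{p'}f\,dx .
\end{equation}
The two integrals agree because $\Gamma_k$ is even. Much finer estimates for this term can be found in \cite{Ru,RV,Me1,Me2}. We only need some decay, which has a short proof.

\begin{lemma}\label{lem:bilinear}
For $\lambda\geq\lambda_0$ we have $\|\mathcal B(f,g)\|_\lambda\lesssim\lambda^{-1/10}\|f\|_{L^2}\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2},\|g\|_{L^2}\leq1$. Since $k\geq\lambda/2$ on $\Omega_\lambda$, by dyadic summation it is enough to prove
\begin{equation}\label{eq:shell}
I:=\int_{\{\xi\in\Omega\,:\,K\leq k\leq2K\}}|\mathcal B(f,g)|^2\,d\xi\lesssim K^{-1/5}\qquad\text{for }K\geq2 .
\end{equation}
In Fourier variables,
\begin{equation}\label{eq:BF}
\mathcal B(f,g)(\xi)=(2\pi)^{-3}\int r_p(\eta)\,\hat g(\eta)\,\hat f(\eta')\,d\eta,\qquad\eta':=-\xi-\eta,
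\end{equation}
and here $r_p(\eta)=r_{p'}(\eta')$. Set $\mu:=K^{7/8}$. If $\hat g$ is supported in $B_\mu$, then \eqref{eq:ball} and the Cauchy--Schwarz inequality give
$$
I\lesssim\frac{\mu^2}{K^2}\iint|\hat g(\eta)|^2|\hat f(-\xi-\eta)|^2\,d\eta\,d\xi\lesssim K^{-1/4}.
$$
The same holds if $\hat f$ is supported in $B_\mu$. By bilinearity we may thus assume that both $\hat f$ and $\hat g$ vanish on $B_\mu$. A different application of the Cauchy--Schwarz inequality gives
$$
|\mathcal B(f,g)(\xi)|^2\lesssim\int|r_p(\eta)|\,|\hat g(\eta)|^2\,d\eta\;\int|r_{p'}(\eta')|\,|\hat f(\eta')|^2\,d\eta' .
$$
Hence $I\lesssim\sup J(\eta,\eta')$, where $\eta$ and $\eta'$ now range independently over the supports of $\hat g$ and $\hat f$, and
$$
J(\eta,\eta'):=\int_{\{\xi\in\Omega\,:\,K\leq k\leq2K\}}|r_p(\eta)|\,|r_{p'}(\eta')|\,d\xi .
$$

For fixed angle data, $p$ depends only on $k$. By \eqref{eq:line} we have $\int_{\Sph^2}|r_{k\theta}(\eta')|\,d\theta\lesssim(K\mu)^{-1}\log K$, and by \eqref{eq:ray} we have $\int_K^{2K}|r_{ke_3}(\eta)|\,dk\lesssim K^{1/2}\mu^{-1}$. So \eqref{eq:jac} gives
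$$
J\lesssim K^{3/2}\mu^{-2}\log K=K^{-1/4}\log K,
$$
which proves \eqref{eq:shell}.

For backscattering, we cut $\hat f$ and $\hat g$ into a bounded number of pieces supported in cones of aperture $1/100$. We may then assume that the angle $\alpha$ between $\eta$ and $\eta'$ satisfies either $|\cos\alpha|\leq3/4$ throughout the supports, or $|\cos\alpha|\geq1/2$ throughout the supports. In the first case we compute $J$ using as coordinates the components of $p=p'$ along $\eta$, $\eta'$ and $\eta\times\eta'$. The Jacobian is $\simeq1$, so two applications of \eqref{eq:line} give $J\lesssim K\mu^{-2}\log^2K=K^{-3/4}\log^2K$. In the second case we return to \eqref{eq:BF}, where $|\eta|^2+2p\cdot\eta=-\eta\cdot\eta'$. By \eqref{eq:R} we get $|\mathcal B(f,g)|\lesssim\mu^{-2}$, so $I\lesssim K^3\mu^{-4}=K^{-1/2}$. Again \eqref{eq:shell} follows.
\end{proof}

\begin{lemma}\label{lem:global}
For $f\in L^2$ and $\lambda\geq\lambda_0$,
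$$
\|L_1f\|_\lambda+\|L_2f\|_\lambda\lesssim\lambda^{-1/10}\|f\|_{L^2},\qquad\|Qf\|_\lambda\lesssim\lambda^{-1/2}\|f\|_{L^2}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:vbounds} and \eqref{eq:B}, both $L_1f+\mathcal B(f,q_1)$ and $L_2f+\mathcal B(q_2,f)$ are pointwise $\lesssim k^{-2}\|f\|_{L^2}$. Since $\|k^{-2}\|_\lambda\lesssim\lambda^{-1/2}$ by \eqref{eq:jac}, the first estimate follows from Lemma \ref{lem:bilinear}.

For the second one, note that every $F\in L^2$ vanishing outside $B_1$ satisfies
$$
\int_{\Sph^2}|\hat F(k\theta)|^2\,d\theta=\frac{16\pi^2}k\,\operatorname{Im}\int(\Gamma_k*F)\,\bar F\,dx\lesssim k^{-2}\|F\|_{L^2}^2 .
$$
For fixed $x$, the function $F(y):=\Gamma_k(x-y)q_2(y)$ has norm $\lesssim1$, and $|R_{k\theta}q_2(x)|=|\hat F(-k\theta)|$. Together with the last bound in \eqref{eq:vbounds}, this shows that
$$
\int_{\Sph^2}|v_{2,k\theta}(x)|^2\,d\theta\lesssim k^{-2}\qquad\text{for every }x\in\R^3 .
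$$
As $|Qf(\xi)|\lesssim k^{-1}\|fv_{2,k\theta}\|_{L^2}$, we obtain from \eqref{eq:jac} that $\|Qf\|_\lambda^2\lesssim\|f\|_{L^2}^2\int_{\lambda/2}^\infty k^{-2}\,dk$.
\end{proof}

\subsection{Estimates localized in frequency}

When the frequencies of $f$ are small compared with $|\xi|$, both operators gain a full power of $|\xi|$. To see this for $L$, we move the resolvent onto $f$ and free its parameter from $\xi$ by a Sobolev inequality, as is customary for operators with rough symbols.

\begin{lemma}\label{lem:local}
Let $\mu\geq1$, and let $f\in L^2$ have Fourier support in $\{\mu\leq1+|\eta|\leq2\mu\}$. If $\lambda\geq\max\{\lambda_0,8\mu\}$, then
$$
\bigl\||\xi|Lf\bigr\|_\lambda\lesssim\bigl(\mu^{1/2}+\mu^{3/2}\lambda^{-1/2}\bigr)\|f\|_{L^2}.
$$
\end{lemma}

\begin{proof}
We treat $L_1$. For $L_2$ one exchanges $(q_1,p)$ with $(q_2,p')$. Define
$$
Tg(\xi):=\int e^{i\xi\cdot x}q_1(1+v_{1,p})\,g\,dx=\widehat{q_1g}(-\xi)+L_1(q_1g)(\xi).
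$$
For each $\xi$ this is a bounded linear functional of $g\in L^2$, and Lemma \ref{lem:global} gives
\begin{equation}\label{eq:T}
\|Tg\|_{\lambda_0}\lesssim\|g\|_{L^2}.
\end{equation}
By \eqref{eq:v} and \eqref{eq:B} we have $L_1f(\xi)=-T(R_{p'}f)(\xi)$. Put
$$
t_0:=\max\Bigl\{\frac2\lambda,\frac1{4\mu^2}\Bigr\}\leq\frac1{4\mu},\qquad F_{e,t}:=t^{-1}R_{e/t}f\quad\text{for }(e,t)\in\Sph^2\times(0,t_0].
$$
On $\Omega_\lambda$ we have $1/k\leq t_0$ and $|\xi|\leq2k$, so
\begin{equation}\label{eq:sup}
|\xi|\,|L_1f(\xi)|\leq2\sup_{e,t}|TF_{e,t}(\xi)|.
\end{equation}

By \eqref{eq:symbol}, $\hat F_{e,t}=\sigma\hat f$, where
$$
\sigma:=\frac1{2ib}\Bigl[H\Bigl(\frac t{1+b}\Bigr)-h(-\phi)\Bigr],\qquad b:=|e+t\eta|,\qquad\phi:=\frac{b-1}t=\frac{\eta\cdot(2e+t\eta)}{1+b}.
$$
On the support of $\hat f$ we have $t|\eta|\leq1/2$, so $1/2\leq b\leq3/2$ and $1+|\phi|\lesssim\mu$. Let $X_1,X_2,X_3$ be the rotation fields on $\Sph^2$, acting in the variable $e$. Let $D$ denote any product of at most two of the operators $\mu^{-1}X_i$ and $\mu^{-2}\partial_t$, the identity included. The function $b$ is a smooth function of $(e,t\eta)$, and $\phi$ is the scalar product of $\eta$ with such a function. Hence, if $D$ is not the identity,
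$$
|Db|\lesssim\mu^{-1},\qquad|D\phi|\lesssim1,\qquad\Bigl|D\frac t{1+b}\Bigr|\lesssim\mu^{-1}.
$$
Also $|H(t/(1+b))|\lesssim t\leq\mu^{-1}$. By the chain rule and the bounds on $h$, for every $D$
$$
|D\sigma|\lesssim(1+|\phi|)^{-1}\simeq\bigl(1+\bigl|2e\cdot\eta+t|\eta|^2\bigr|\bigr)^{-1}.
$$
The square of the last expression has integral $\lesssim(1+|\eta|)^{-1}\leq\mu^{-1}$ over $e\in\Sph^2$. Therefore
\begin{equation}\label{eq:average}
\int_{\Sph^2}\|DF_{e,t}\|_{L^2}^2\,de\lesssim\mu^{-1}\|f\|_{L^2}^2\qquad\text{for }0<t\leq t_0 .
\end{equation}

Every point of $\Sph^2\times(0,t_0]$ lies in a coordinate box inside this set with sides comparable to $\mu^{-1}$, $\mu^{-1}$ and $\mu^{-2}$. Rescaling the three dimensional embedding $H^2\subset L^\infty$ to such boxes, we get for each $\xi$
$$
\sup_{e,t}|TF_{e,t}(\xi)|^2\lesssim\mu^4\sum_D\int_0^{t_0}\int_{\Sph^2}|T(DF_{e,t})(\xi)|^2\,de\,dt .
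$$
We integrate in $\xi$ and use \eqref{eq:sup}, \eqref{eq:T} and \eqref{eq:average}. The result is $\||\xi|L_1f\|_\lambda^2\lesssim\mu^3t_0\|f\|_{L^2}^2$, which is the claim.
\end{proof}

\begin{corollary}\label{cor:L}
Let $\gamma:=1/30$. Then $\bigl\||\xi|^{s+\gamma}Lf\bigr\|_{\lambda_0}\lesssim\|f\|_{H^s}$ for $0\leq s\leq1-\gamma$.
\end{corollary}

\begin{proof}
For $s=0$, sum the bound of Lemma \ref{lem:global} over dyadic shells. For $s=1-\gamma$, write $f=\sum f_\mu$, where $\mu=1,2,4,\dots$ and $\hat f_\mu$ is the restriction of $\hat f$ to $\{\mu\leq1+|\eta|<2\mu\}$. Set $\Lambda:=8\lambda_0\mu^{15/14}$. Applying Lemma \ref{lem:global} on the dyadic shells below $\Lambda$ and Lemma \ref{lem:local} above $\Lambda$, we find
$$
\bigl\||\xi|Lf_\mu\bigr\|_{\lambda_0}\lesssim\bigl(\Lambda^{9/10}+\mu^{1/2}+\mu^{3/2}\Lambda^{-1/2}\bigr)\|f_\mu\|_{L^2}\lesssim\mu^{27/28}\|f_\mu\|_{L^2}.
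$$
Since $27/28<1-\gamma$, the sum over $\mu$ is $\lesssim\|f\|_{H^{1-\gamma}}$. The remaining values of $s$ follow by interpolation between weighted $L^2$ spaces.
\end{proof}

For $Q$ we use the fact that, if $f$ cannot supply the frequency $\xi$, then one of the two scattered waves must.

\begin{lemma}\label{lem:Q}
There is a function $\beta\geq0$ on $\Omega_{\lambda_0}$ with $\||\xi|\beta\|_{\lambda_0}\lesssim1$ such that
$$
|Qf(\xi)|\leq\beta(\xi)\,\|f\|_{L^\infty}
$$
whenever $f\in L^2$ has Fourier support in $\{|\eta|\leq|\xi|/2\}$.
\end{lemma}

\begin{proof}
Let $\Pi=\Pi_\xi$ be the orthogonal projection onto the frequencies $|\eta|\geq|\xi|/5$. The product of $f$, $(1-\Pi)v_{1,p}$ and $(1-\Pi)v_{2,p'}$ is integrable and has Fourier support in $\{|\eta|\leq9|\xi|/10\}$, so it does not contribute to $Qf(\xi)$. By \eqref{eq:vbounds}, the pointwise bound holds with $\beta$ a constant multiple of
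$$
k^{-1}\|\Pi R_pq_1\|_{L^2}+k^{-1}\|\Pi R_{p'}q_2\|_{L^2}+k^{-3}.
$$
By \eqref{eq:jac} we have $\||\xi|k^{-3}\|_{\lambda_0}\lesssim1$. For the other two terms, by Plancherel's theorem it suffices to show that
\begin{equation}\label{eq:beta}
\int_{\Omega_{\lambda_0}\cap\{|\xi|\leq5|\eta|\}}|\xi|^2k^{-2}\,|r_P(\eta)|^2\,d\xi\lesssim1
\end{equation}
uniformly in $\eta$, both for $P=p$ and for $P=p'$. The domain is empty unless $|\eta|\geq1$.

Consider the part of the domain where $K\leq k\leq2K$. There $|\xi|\lesssim\min\{K,|\eta|\}$. Moreover, the formulas $\xi=2k\theta$ and $\xi=k(\theta+e_3)$ show that $\theta$ lies in a subset of $\Sph^2$, independent of $k$, of area $\lesssim\min\{1,|\eta|^2/K^2\}$. For fixed $\theta$ the direction of $P$ is fixed, so we can use \eqref{eq:jac} and integrate first in $k$ by means of \eqref{eq:ray}. The contribution of this part is thus at most a constant times
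$$
\min\{K,|\eta|\}^2\,|\eta|^{-2}\min\{1,|\eta|^2/K^2\}=\min\{K/|\eta|,\,|\eta|/K\}^2 .
$$
Summing over dyadic $K$ gives \eqref{eq:beta}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:stab} and \ref{thm:alldim}}\label{sect:proof}

After replacing $q_j(x)$ by $\ell^2q_j(\ell x)$ with $\ell$ large, which only rescales the data, we may assume in all three theorems that the potentials vanish outside $B_1$ and are bounded by some $M$. Let $w:=q_1-q_2$, and let $\tau$ be its Fourier tail as in Section \ref{sect:tail}. Since $w$ is real, $|\hat w|$ is even. So, for any radial weight, the weighted integral of $|\hat w(-\xi)|^2$ over $\Omega_\lambda$ is either all or half of the integral over $\{|\xi|\geq\lambda\}$. We begin with the two statements in $\R^3$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that, if $w\in H^s$ for some $0\leq s\leq1-\gamma$, then
\begin{equation}\label{eq:gain}
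\bigl\||\xi|^{s+\gamma}(Lw+Qw)\bigr\|_{\lambda_0}\lesssim1+\|w\|_{H^s}.
\end{equation}
For $Lw$ this is Corollary \ref{cor:L}. To treat $Qw$, fix $\varphi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. For $\nu=\lambda_0,2\lambda_0,4\lambda_0,\dots$ define $w_\nu$ by $\hat w_\nu=\varphi(\cdot/\nu)\hat w$. Then
$$
\|w_\nu\|_{L^\infty}\lesssim1,\qquad\|w-w_\nu\|_{L^2}\lesssim\nu^{-s}\|w\|_{H^s}.
$$
On the shell $\nu\leq|\xi|\leq2\nu$ we apply Lemma \ref{lem:Q} to $w_\nu$ and Lemma \ref{lem:global} to $w-w_\nu$. This gives
$$
\bigl\||\xi|^{s+\gamma}Qw\bigr\|_{\lambda_0}^2\lesssim\bigl\||\xi|\beta\bigr\|_{\lambda_0}^2+\sum_\nu\nu^{2\gamma-1}\|w\|_{H^s}^2\lesssim1+\|w\|_{H^s}^2,
$$
and the claim is proved.

Now let $\lambda\geq\lambda_0$. If $w\in H^1$, then \eqref{eq:identity} and \eqref{eq:gain} with $s=1-\gamma$ show that $\||\xi|(a_1-a_2)\|_\lambda<\infty$. Conversely, suppose that this norm is finite. Then \eqref{eq:identity} and \eqref{eq:gain} show that $w\in H^s$ implies $w\in H^{s+\gamma}$ whenever $0\leq s\leq1-\gamma$. Starting from $w\in L^2$, after thirty steps we reach $w\in H^1$.
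\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\lambda\geq\lambda_0$. Denote by $w_{<\mu}$ and $w_{\geq\mu}$ the orthogonal projections of $w$ onto the frequencies below and above $\mu$. By Lemma \ref{lem:tail}, summing over dyadic $\mu$,
$$
\|w_{<\lambda}\|_{H^{1-\gamma}}^2\lesssim\|w\|_{L^2}^2+\sum_{1\leq\mu\leq\lambda}\mu^{2-2\gamma}\tau(\mu)^2\lesssim\lambda^{2-2\gamma}\tau(\lambda)^2 .
$$
Hence Corollary \ref{cor:L} and Lemma \ref{lem:global} give
$$
\|Lw\|_\lambda\lesssim\lambda^{-1}\|w_{<\lambda}\|_{H^{1-\gamma}}+\lambda^{-1/10}\|w_{\geq\lambda}\|_{L^2}\lesssim\lambda^{-\gamma}\tau(\lambda).
$$
For $Q$ we split $w$ at $\mu:=\lambda^{1/4}\leq\lambda/2$ instead. Since $\|w_{<\mu}\|_{L^\infty}\lesssim\mu^{3/2}\|w\|_{L^2}$, Lemmas \ref{lem:Q}, \ref{lem:global} and \ref{lem:tail} yield
$$
\|Qw\|_\lambda\lesssim\lambda^{-1}\mu^{3/2}\|w\|_{L^2}+\lambda^{-1/2}\tau(\mu)\lesssim\lambda^{-1/8}\tau(\lambda).
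$$
So there is $\lambda_1=\lambda_1(M,\delta)$ such that $\|Lw+Qw\|_\lambda\leq\tau(\lambda)/2$ for $\lambda\geq\lambda_1$. The first term on the right of \eqref{eq:identity} has norm between $\tau(\lambda)/\sqrt2$ and $\tau(\lambda)$. Therefore
$$
\|a_1-a_2\|_\lambda\simeq\tau(\lambda)\qquad\text{for }\lambda\geq\lambda_1 .
$$
It remains to note that $\lambda^{-1}\|w\|_{L^2}^2\lesssim\tau(\lambda)^2\lesssim\|w\|_{L^2}^2$, by Lemma \ref{lem:tail} and Plancherel's theorem.
\end{proof}

In general dimension we replace Section \ref{sect:data} by a compactness argument.

\begin{proof}[Proof of Theorem \ref{thm:alldim}]
We use Agmon's estimate \cite{Ag}: if $f\in L^2(\R^n)$ vanishes outside $B_1$, then
\begin{equation}\label{eq:agmon}
\|G_k*f\|_{L^2(B_1)}\lesssim k^{-1}\|f\|_{L^2}\qquad\text{for }k\geq1 .
\end{equation}
The imaginary part of $\int(G_k*f)\bar f\,dx$ is a positive dimensional multiple of $k^{-1}\int_{|\zeta|=k}|\hat f|^2\,d\Hd^{n-1}$. Multiplying $f$ by a plane wave, we deduce that
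\begin{equation}\label{eq:trace}
\int_\Sigma|\hat f|^2\,d\Hd^{n-1}\lesssim\|f\|_{L^2}^2\qquad\text{for every sphere $\Sigma$ of radius at least $1$}.
\end{equation}

Let $q$ be one of the two potentials and let $a$ be its data. Set $S_kf:=ke^{-ikx_n}G_k*(e^{ikx_n}f)$. By \eqref{eq:agmon} these operators are uniformly bounded on $L^2(B_1)$. They commute with derivatives, so $\{S_kf\}_{k\geq1}$ is bounded in $H^1(B_1)$ for every $f\in C_c^\infty(B_1)$. By Rellich's theorem and density, the family $\{qS_kq\}_{k\geq1}$ is precompact in $L^2(B_1)$.

Let $\Sigma_k$ be the sphere of radius $k$ centered at $ke_n$. Solving \eqref{eq:LS} by a Neumann series, we get for large $k$ and $\xi\in\Sigma_k\cap\Omega$
$$
a(\xi)-\hat q(-\xi)=k^{-1}\hat g_k(-\xi),
$$
where $g_k$ vanishes outside $B_1$ and $\|g_k+qS_kq\|_{L^2}\lesssim k^{-1}$. Given $\varepsilon>0$, all the $g_k$ with $k$ large are therefore within $\varepsilon$ in $L^2$ of a fixed finite subset of $C_c^\infty(B_1)$. For each $g$ in this subset, the integral of $|\hat g(-\xi)|^2$ over $\Sigma_k\cap\Omega_\lambda$ tends to zero as $\lambda\to\infty$, uniformly in $k$. This is because $\hat g$ decays rapidly and $\Hd^{n-1}(\Sigma_k\cap B_r)\lesssim r^{n-1}$. Since $\Sigma_k$ meets $\Omega_\lambda$ only if $k\geq\lambda/2$, we conclude from \eqref{eq:trace} that
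$$
m(\lambda):=\sup_{k\geq\lambda/2}\int_{\Sigma_k\cap\Omega_\lambda}|\hat g_k(-\xi)|^2\,d\Hd^{n-1}(\xi)\longrightarrow0\qquad\text{as }\lambda\to\infty .
$$
The map $p'\mapsto p'+|p'|e_n$ has Jacobian at most $2$, so
$$
\int_{\Omega_\lambda}|a(\xi)-\hat q(-\xi)|^2\,d\xi\leq2m(\lambda)\int_{\lambda/2}^\infty\frac{dk}{k^2}=o(1/\lambda).
$$
We apply this to $q_1$ and to $q_2$. As $a_1=a_2$, it follows that $\lambda\,\tau(\lambda)^2\to0$. Having finitely many values, $w$ is $\delta$-separated for some $\delta>0$, and Lemma \ref{lem:tail} forces $w=0$ a.e.
\end{proof}

\end{document}
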